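\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\DR}{\textsc{Dr}}
\newcommand{\UDR}{\textsc{Udr}}
\newcommand{\COPT}{C_{\mathrm{OPT}}}

\title{Beating the golden ratio:\\ On page migration in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $(2.21+0.8/D)$-competitive algorithm for migrating a page of size $D$ in a Euclidean space of any dimension. For every $D\ge2$, it beats the dimension-free bound of Chrobak, Larmore, Reingold and Westbrook (1997), which tends to $1+\phi\approx2.618$ as $D$ grows. For $D=1$, we lower the ratio from $2.75$ (Khorramian and Matsubayashi, 2016) to $43/17<2.53$, against a known lower bound of $2.5$. Both algorithms remember a single number, which measures how scattered the recent requests are and sets the speed of the page. We also show that an algorithm that averages past requests with fixed weights cannot beat $1+\phi$, even on the line.
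\end{abstract}

\section{Introduction}

Consider a resource that can be placed anywhere in space and is used by clients who appear one at a time. It may be a mobile cache in the plane, or a vector that summarizes a stream of high-dimensional data. Each client pays its distance to the resource. The resource can be relocated, but this is expensive, and nobody knows where the next client will appear.

This is the \emph{page migration} problem of Black and Sleator~\cite{BS}, played in a Euclidean space. Its character differs from that of the problem on networks. The page can take the average of several positions, so randomization is of no use, and deterministic algorithms beat the lower bound of $3$ that holds on networks. For $D\geq 2$, however, the best dimension-free algorithm known to us uses only the convexity of the norm. We ask whether Euclidean geometry allows a better ratio, and we answer in the affirmative.

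\subsection{The Model}

Let $\mathcal X$ be a real inner-product space of arbitrary dimension, with distance $d$. A page of size $D\ge1$ starts at a point $x_0$. In step $t=1,2,\dots$:
\begin{enumerate}
\item a request $r_t\in\mathcal X$ is revealed;
\item the algorithm serves it at cost $d(x_{t-1},r_t)$;
\item the algorithm picks a new position $x_t$, at cost $D\cdot d(x_{t-1},x_t)$.
\end{enumerate}
An online algorithm chooses $x_t$ knowing only $r_1,\dots,r_t$. The optimal offline algorithm \OPT{} starts at the same point, and we write $\COPT$ for its cost. An algorithm is \emph{$c$-competitive} if its cost never exceeds $c\cdot\COPT$ plus a constant independent of the requests. In our upper bounds this constant is zero.

\subsection{Previous Work}

Westbrook~\cite{Wes} gave a randomized algorithm for all metric spaces that moves the page to the current request whenever a random counter expires. Against an oblivious adversary, its ratio is $2.8$ for $D=1$ and decreases towards $1+\phi$ for large $D$, where $\phi=(1+\sqrt5)/2$.

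Chrobak, Larmore, Reingold and Westbrook~\cite{CLRW} observed that in a normed space one can keep the page at the expected position of a randomized algorithm. This gives a deterministic algorithm with Westbrook's ratio in every normed space. They also showed that the optimal ratio on the line, and in $\mathbb R^n$ with the $\ell_1$ norm, is $2+1/(2D)$. The lower bound carries over to Euclidean spaces, as projecting onto a line increases no cost.

Khorramian and Matsubayashi~\cite{KM} obtained a $2.75$-competitive algorithm for Euclidean spaces and $D=1$. It keeps the page at the midpoint of two remembered points. We are not aware of a dimension-free improvement over~\cite{CLRW} for any larger $D$.

For deterministic algorithms in general metric spaces, Bartal, Charikar and Indyk~\cite{BCI} achieved the ratio $4.086$ using phases of fixed length. Bienkowski, Byrka and Mucha~\cite{BBM} reduced it to $4$ by ending a phase early when its requests are concentrated and prolonging it when they are scattered. They found their rule by writing the amortized analysis of one phase as a linear program over pairwise distances.

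\subsection{Our Contribution}

Like the algorithm of~\cite{BBM}, our algorithms adapt to the concentration of requests. They maintain a ball around the page. A request inside the ball indicates concentration: the page follows it quickly and the ball shrinks. A request far outside is followed slowly and the ball grows. This is a continuous counterpart of choosing between a short and a long phase.

\begin{theorem}\label{thm:main}
For every $D\ge1$, there is a deterministic algorithm for page migration in Euclidean spaces with competitive ratio at most
\[
2.21+\frac{0.605}{D}+\frac{0.184}{D^2}\;\le\;2.21+\frac{0.8}{D}.
\]
\end{theorem}

This is below $1+\phi$ for all $D\ge2$. The remaining case is covered by an even simpler rule.

\begin{theorem}\label{thm:unit}
For $D=1$, there is a deterministic $43/17$-competitive algorithm for page migration in Euclidean spaces.
\end{theorem}

These results do not determine the optimal ratio. They narrow its range from $[2,\,2.618]$ to $[2,\,2.21]$ as $D\to\infty$, and from $[2.5,\,2.75]$ to $[2.5,\,2.53]$ for $D=1$.

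As in~\cite{BBM}, we analyze one step at a time using a few pairwise distances. The new ingredients are a potential that depends on the radius of the ball, and a quadratic inequality that supplements the triangle inequality. That inequality is the only property of $\mathcal X$ we use, so both theorems also hold in every CAT(0) space~\cite{BH}, for example in hyperbolic spaces.

Finally, we show that some adaptivity is necessary. A \emph{fixed-weight} algorithm sets $x_t=\sum_{i=0}^N w_i\,r_{t-i}$ for fixed real weights summing to $1$, where $r_j=x_0$ for $j\le0$. The expected position of Westbrook's algorithm, with its counter in the stationary distribution, has this form.

\begin{theorem}\label{thm:lower}
For every $D\geq 1$, every fixed-weight algorithm has competitive ratio at least $1+\phi$, even on the line.
\end{theorem}

\subsection{Other Related Work}

Euclidean page migration with a speed limit is the mobile server problem of Feldkord and Meyer auf der Heide~\cite{FM}. Indyk et al.~\cite{IMMR} study page migration with predictions. When the service costs are arbitrary convex functions, the ratio $2$ is attainable on the line~\cite{Ban}, but the ratio must grow with the dimension; see Sellke~\cite{Sel}.

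Some of our tools are standard. Simulating a continuous-time process inside each step goes back to Borodin, Linial and Saks~\cite{BLS}. Replacing the work function by a simple lower estimate is known as forgiveness; see, e.g.,~\cite{BLR}. The potential in Section~\ref{sec:main} is a variant of the Huber function~\cite{Hub}.

\section{Algorithm Dynamic-Radius}\label{sec:main}

Suppose that a request arrives far from the page. If it is an outlier, every move towards it has to be undone later. If it marks a lasting change, every delay is paid for in service costs. Our algorithm therefore starts slowly, and records in a radius $h$ the scale at which it is now uncertain. Once the requests fall within that scale, it speeds up.

\subsection{Notation}

Let $x'$ be the point of the segment from $x$ to $r$ with $d(x,x')=\theta\cdot d(x,r)$, where $\theta\in[0,1]$. Then for every point $z$,
\begin{equation}\label{eq:cn}
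d(z,x')^2\le(1-\theta)\,d(z,x)^2+\theta\,d(z,r)^2-\theta(1-\theta)\,d(x,r)^2 .
\end{equation}
In an inner-product space this holds with equality, as one sees by expanding the squares.

Throughout, $x$ is the position of our page, $r$ is the current request and $z$ is the position of the page of \OPT. We abbreviate
\[
b=d(x,r),\qquad s=d(x,z),\qquad n=d(z,r).
\]
In this section we use the constants
\[
c=2.21,\quad \alpha=c-1,\quad \beta=c/\alpha\approx1.8264,\quad \gamma=c-\beta\approx0.3836,\quad \mu=0.34,\quad \lambda=0.8 .
\]
They satisfy $0<\mu<\lambda<\alpha$ and
\begin{gather}
4\alpha\gamma=4c(c-2)\le c,\label{eq:p1}\\
1+\mu+\beta\cdot\frac{\lambda^2+\mu^2}{2\lambda}\le c,\label{eq:p2}\\
1-\alpha\mu-2\lambda\gamma+\gamma\cdot\frac{(2\lambda-\alpha)^2}{4(\alpha-\mu)}\le0.\label{eq:p3}
\end{gather}
The left-hand side of \eqref{eq:p2} is below $2.203$, and that of \eqref{eq:p3} is below $-0.008$.

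\subsection{Algorithm Definition}

The state of \textsc{Dynamic-Radius} (\DR) is a pair $(x,h)$, initially $(x_0,0)$. After serving a request $r$, \DR{} simulates a continuous process over the time interval $\tau\in[0,1/D]$. In this process, $x$ travels straight towards $r$ at speed $v$, and $h$ changes at rate $w$. With $b$ denoting the current distance from $x$ to $r$, these are
\begin{align*}
v&=\alpha b, & w&=-\alpha h &&\text{if } b\le h\quad\text{(the request is \emph{near})},\\
v&=\alpha h+\mu(b-h), & w&=\lambda(b-h) &&\text{if } b>h\quad\text{(the request is \emph{far})}.
\end{align*}
\DR{} then migrates the page to the final value of $x$ and keeps the final value of $h$.

The process is well defined, since in each regime $(b,h)$ solves a linear differential equation with $\dot b=-v$ and $\dot h=w$. While the request is far, $b-h$ decreases. Once it is near, $b$ and $h$ decay exponentially at the same rate, so it stays near. If $b=h=0$ at the start, nothing happens. Otherwise $h>0$ for all $\tau>0$.

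\begin{lemma}\label{lem:speed}
Within a step, $v$ is continuous and piecewise smooth, $v\le\alpha b$, and $\dot v\ge-\alpha v$.
\end{lemma}
\begin{proof}
The two formulas for $v$ agree when $b=h$, and $\mu<\alpha$ gives $v\le\alpha b$. For a near request, $\dot v=-\alpha v$. For a far one, $\dot v=(\alpha-\mu)w-\mu v\ge-\alpha v$.
\end{proof}

\subsection{DR Analysis: Preliminaries}

We use the potential $\Phi(s,h)$ given by $\Phi(0,0)=0$ and otherwise by
\[
\Phi(s,h)=\begin{cases}
\beta\,(s^2+h^2)/(2h)& \text{if } s\le h,\\[2pt]
c\,s-2\gamma h+\gamma h^2/s&\text{if } s\ge h.
\end{cases}
\]
It is non-negative and homogeneous of degree one. Its partial derivatives are
\begin{align*}
\Phi_s&=\beta s/h, & \Phi_h&=\tfrac12\beta\,(1-s^2/h^2) &&\text{for } s\le h,\\
\Phi_s&=\beta+\gamma\,(1-h^2/s^2), & \Phi_h&=-2\gamma\,(1-h/s) &&\text{for } s\ge h.
\end{align*}
Thus $\Phi$ is Lipschitz, it is continuously differentiable away from the origin, and $0\le\Phi_s\le c$.

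Our goal is to show that for any fixed point $z$ and almost every $\tau$,
\begin{equation}\label{eq:rate}
b+v+\frac{d}{d\tau}\Phi(s,h)\le c\cdot n .
\end{equation}
This is trivial if $b=h=0$. Otherwise we may rescale so that $h=1$ at the moment considered.

We first reduce \eqref{eq:rate} to the case where $x$, $r$ and $z$ are collinear. For real $\xi$, let
\[
G(\xi)=b+v-v\cdot\operatorname{sgn}(\xi)\,\Phi_s(|\xi|,1)+w\cdot\Phi_h(|\xi|,1).
\]

\begin{lemma}\label{lem:line}
Inequality \eqref{eq:rate} holds provided that
\begin{equation}\label{eq:line}
G(\xi)\le c\cdot|\xi-b|\qquad\text{for all }\xi\in\mathbb R .
\end{equation}
\end{lemma}
\begin{proof}
The function $s(\tau)$ is Lipschitz, so we may consider only moments at which it is differentiable. If $b=0$, then $v=0$ and $n=s$. If $s=0$, then $\Phi_s=0$ and $n=b$. In both cases \eqref{eq:rate} is \eqref{eq:line} for $\xi=s$.

Now let $b,s>0$. Letting $\theta\to0$ in \eqref{eq:cn} gives $\dot s\le v\,(n^2-s^2-b^2)/(2bs)$. As $\Phi_s\ge0$, it suffices to show that
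\[
b+v+v\,\Phi_s\cdot\frac{n^2-s^2-b^2}{2bs}+w\,\Phi_h-c\,n\le0 .
\]
The left-hand side is convex in $n$, and $|s-b|\le n\le s+b$ by the triangle inequality. Its values at the two ends of this interval are $G(s)-c\,|s-b|$ and $G(-s)-c\,(s+b)$. Both are non-positive by \eqref{eq:line}.
\end{proof}

The next two subsections verify \eqref{eq:line}. They use $1+\alpha=\alpha\beta=c$ repeatedly. For $|\xi|\ge1$ we write $u=1/|\xi|$, and we use
\begin{equation}\label{eq:u}
1-u^2\le2(1-u)\le2(|\xi|-1).
\end{equation}

\subsection{DR Analysis: Proof for a Near Request}

Here $0\le b\le1$, $v=\alpha b$ and $w=-\alpha$.

\paragraph{Case $|\xi|\le1$.} We have
\[
G(\xi)/c=b(1-\xi)-\tfrac12(1-\xi^2)=(1-\xi)(b-\xi)-\tfrac12(1-\xi)^2 .
\]
For $\xi\ge0$, this is at most $|b-\xi|$. For $\xi<0$,
\[
G(\xi)/c-(b-\xi)=|\xi|\,(b+|\xi|)-\tfrac12(1+|\xi|)^2\le\tfrac12(1+|\xi|)(|\xi|-1)\le0 .
\]

\paragraph{Case $\xi\ge1$.} By \eqref{eq:u} and \eqref{eq:p1},
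\[
G(\xi)=-\alpha\gamma b\,(1-u^2)+2\alpha\gamma(1-u)\le c\,(\xi-1)\le c\,(\xi-b).
\]

\paragraph{Case $\xi\le-1$.} Again by \eqref{eq:u} and \eqref{eq:p1},
\[
G(\xi)=2cb+\alpha\gamma\big(b(1-u^2)+2(1-u)\big)\le c\,(b+1)+4\alpha\gamma\,(|\xi|-1)\le c\,(b+|\xi|).
\]

\subsection{DR Analysis: Proof for a Far Request}

Here $b=1+e$ with $e>0$, $v=\alpha+\mu e$ and $w=\lambda e$. Hence $G=G_0+e\,G_1$, where
\[
G_0=c-\alpha\operatorname{sgn}(\xi)\,\Phi_s,\qquad
G_1=1+\mu-\mu\operatorname{sgn}(\xi)\,\Phi_s+\lambda\,\Phi_h
\]
do not depend on $e$. For $\xi\le1$ we have $|\xi-b|=(1-\xi)+e$. In the first two cases it is therefore enough to show that $G_0\le c\,(1-\xi)$ and $G_1\le c$.

\paragraph{Case $|\xi|\le1$.} We have $G_0=c\,(1-\xi)$. Maximizing a quadratic over all real $\xi$ and applying \eqref{eq:p2} gives
\[
G_1=1+\mu-\beta\mu\xi+\tfrac12\beta\lambda(1-\xi^2)\le1+\mu+\beta\cdot\frac{\lambda^2+\mu^2}{2\lambda}\le c .
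\]

\paragraph{Case $\xi\le-1$.} By \eqref{eq:u} and \eqref{eq:p1}, $G_0=2c+\alpha\gamma(1-u^2)\le c\,(1+|\xi|)$. By \eqref{eq:u} and $\mu<\lambda$,
\[
G_1=1+\mu+\beta\mu+\mu\gamma(1-u^2)-2\lambda\gamma(1-u)\le1+\mu+\beta\mu .
\]
This is at most $c$ by \eqref{eq:p2}, since $2\lambda\mu\le\lambda^2+\mu^2$.

\paragraph{Case $\xi\ge1$.} Now
\[
G_0=-\alpha\gamma(1-u^2),\qquad G_1=1-\alpha\mu-2\lambda\gamma(1-u)+\mu\gamma u^2 .
\]
For $u\in[0,1]$, $G_1$ lies between $-0.03$ and $0.72$, so $|G_1|\le c$. As $\xi-1=(1-u)/u$, we get
\[
G_0+(\xi-1)\,G_1=\frac{1-u}{u}\,\Big(1-\alpha\mu-2\lambda\gamma+\gamma(2\lambda-\alpha)\,u-\gamma(\alpha-\mu)\,u^2\Big).
\]
The maximum of the quadratic in parentheses over all real $u$ is the left-hand side of \eqref{eq:p3}. The whole expression is thus non-positive, and
\[
G(\xi)=G_0+(\xi-1)\,G_1+(b-\xi)\,G_1\le c\,|b-\xi| .
\]
This proves \eqref{eq:line}, and with it \eqref{eq:rate}.

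\subsection{DR Analysis: Combining All Steps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ and $M$ be the integrals of $b$ and of $v$, summed over all steps. Let $z_t$ be the position of \OPT{} after step $t$. Integrating \eqref{eq:rate} over step $t$ with $z=z_{t-1}$ yields
\[
\int_0^{1/D}(b+v)\,d\tau+\Delta\Phi\le\frac cD\cdot d(z_{t-1},r_t).
\]
The subsequent migration of \OPT{} raises $\Phi$ by at most $c\cdot d(z_{t-1},z_t)$. The potential starts at zero and is never negative, so
\begin{equation}\label{eq:sum}
D\,(S+M)\le c\cdot\COPT .
\end{equation}
Lemma~\ref{lem:speed} gives $M\le\alpha S$, that is, $M\le(\alpha/c)(S+M)$. Hence $M\le\alpha\,\COPT/D$.

It remains to relate $S$ and $M$ to the actual cost. In one step, \DR{} pays $D\int v$ for the migration. For the service it pays
\[
b(0)=D\int_0^{1/D}b\,d\tau+\int_0^{1/D}(1-D\tau)\,v\,d\tau .
\]
Integration by parts and Lemma~\ref{lem:speed} show that
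\[
\int_0^{1/D}\Big(\frac12-D\tau\Big)v\,d\tau=\int_0^{1/D}\frac{\tau(1-D\tau)}2\,(-\dot v)\,d\tau\le\frac{\alpha}{8D}\int_0^{1/D}v\,d\tau .
\]
Summing over all steps and using \eqref{eq:sum}, the cost of \DR{} is at most
\[
D\,(S+M)+\Big(\frac12+\frac\alpha{8D}\Big)M\le\Big(c+\frac{\alpha}{2D}+\frac{\alpha^2}{8D^2}\Big)\cdot\COPT .
\]
Substituting $c=2.21$ and $\alpha=1.21$ gives the theorem.
\end{proof}

\section{Algorithm for Pages of Unit Size}\label{sec:unit}

For $D=1$, a single step is long enough for the page to cover a constant fraction of the distance to the request. It is then better to work with the discrete step directly.

\subsection{Algorithm Definition}

The state of \textsc{Unit-Dynamic-Radius} (\UDR) is again a pair $(x,h)$, initially $(x_0,0)$. Write $y^+=\max\{y,0\}$. After serving a request $r$ at distance $b$, \UDR{} sets
\[
h'=\Big(\frac b2-\frac{4h}9\Big)^{+}
\]
and migrates to the point $x'$ of the segment from $x$ to $r$ with $d(x',r)=h'$. Its new state is $(x',h')$. We write $v=b-h'$ for the distance travelled and $s'=d(x',z)$.

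\subsection{UDR Analysis: Preliminaries}

All the geometry is contained in the following lemma.

\begin{lemma}\label{lem:geo}
Let $x'$ lie on the segment from $x$ to $r$, at distance $v\le b/2+4h/9$ from $x$, where $h\geq 0$. Then for every point $z$,
\[
v+s'\le\max\{s,h\}+n .
\]
\end{lemma}
\begin{proof}
The case $b=0$ is trivial, so rescale to $b=1$. Let $\sigma=\max\{s,h\}$. Then $n+\sigma\ge1\ge v$, and it suffices to prove that $(n+\sigma-v)^2\ge s'^2$. By \eqref{eq:cn}, $s'^2\le(1-v)\sigma^2+vn^2-v(1-v)$. Therefore
\[
(n+\sigma-v)^2-s'^2\ge(1-v)\,n^2-2(v-\sigma)\,n+v\,(1-\sigma)^2 .
\]
If $\sigma\ge v$, every term on the right is non-negative. Assume $\sigma<v$, and let $q=(v-\sigma)/(1-\sigma)>0$. By the AM--GM inequality, it is enough to show that
\begin{equation}\label{eq:q}
q^2\le v\,(1-v).
\end{equation}
As $v\le1$, the value of $q$ is non-increasing in $\sigma$. In particular $q\le v$, which gives \eqref{eq:q} when $v\le1/2$.

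Now let $v=1/2+\varepsilon$ with $\varepsilon>0$. The assumption on $v$ implies $\sigma\ge9\varepsilon/4$, and then $\sigma<v$ implies $\varepsilon<2/5$. Put $y=\varepsilon/(4-9\varepsilon)$, so that $y\in(0,1)$ and $\varepsilon=4y/(1+9y)$. Substituting $9\varepsilon/4$ for $\sigma$ gives
\[
q\le\frac{2-5\varepsilon}{4-9\varepsilon}=\frac{1-y}2 .
\]
Since $v(1-v)=1/4-\varepsilon^2$, inequality \eqref{eq:q} follows from $(1-y)^2\le1-4\varepsilon^2$, which is equivalent to
\[
64\,y\le(2-y)(1+9y)^2 .
\]
For $y\le2/9$, this holds because $2-y\ge16/9$ and $(1+9y)^2\ge36y$. For $y\in[2/9,1]$, we use $(1+9y)^2\ge y\,(18+81y)$. The concave function $(2-y)(18+81y)$ equals $64$ at $y=2/9$ and $99$ at $y=1$, so it is at least $64$ in between.
\end{proof}

\subsection{UDR Analysis: Proof for a Single Step}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
We use the potential
\[
\Psi(s,h)=\tfrac{35}{17}\,h+\tfrac{43}{17}\,(s-h)^+ .
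\]
It is non-negative and initially zero. A migration of \OPT{} raises it by at most $43/17$ times the cost of that migration. It remains to show that, with $z$ fixed,
\begin{equation}\label{eq:unit}
b+v+\Psi(s',h')\le\Psi(s,h)+\tfrac{43}{17}\,n .
\end{equation}

If $b\le8h/9$, then $x'=r$, $h'=0$ and $s'=n$. The left-hand side of \eqref{eq:unit} is $2b+\frac{43}{17}n$, and $2b\le\frac{16}9h\le\frac{35}{17}h\le\Psi(s,h)$.

If $b>8h/9$, then $v=b/2+4h/9$ and $h'=b/2-4h/9$, so
\[
b+v+\tfrac{35}{17}\,(h'-h)=\tfrac{43}{17}\,(b-h).
\]
After division by $43/17$, inequality \eqref{eq:unit} becomes
\[
b+(s'-h')^+\le\max\{s,h\}+n .
\]
For $s'\le h'$, this follows from $b\le s+n$. For $s'>h'$, the left-hand side equals $v+s'$, and Lemma~\ref{lem:geo} applies.
\end{proof}

\section{Lower Bound for Fixed-Weight Algorithms}\label{sec:lower}

We use two inputs on the points $0$ and $1$ of the line. One punishes algorithms that react quickly, and the other those that react slowly.

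\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let \ALG{} have weights $w_0,\dots,w_N$, let $W=\max_i|w_i|$, and let $x_0=0$. Since the weights sum to $1$, we have $W\ge1/(N+1)$.

The first input repeats a block of one request at $1$ followed by $N+1$ requests at $0$. By staying at $0$, an offline algorithm pays $1$ per block. Within a block, \ALG{} visits $0,w_0,\dots,w_N,0$. It pays $1+\sum_i|w_i|\ge2$ for service and at least $2DW$ for migration. Its ratio is therefore at least $2+2DW$.

The second input alternates blocks of $N+1$ requests at $1$ with blocks of $N+1$ requests at $0$. Up to an additive constant, an offline algorithm pays $D$ per block, by migrating just before the block starts. In each block, \ALG{} travels from one of the two points to the other, paying at least $D$. It serves the $(j+1)$-st request of the block from distance $|1-\sum_{i<j}w_i|\ge1-jW$. Its service cost is thus at least $\sum_{j\ge0}(1-jW)^+\ge1/(2W)$, and its ratio is at least $1+1/(2DW)$.

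With $y=1/(2DW)$, the ratio is at least $\max\{2+1/y,\,1+y\}$. Both terms equal $1+\phi$ at $y=\phi$. The first is decreasing in $y$ and the second is increasing, which proves the theorem.
\end{proof}

\section{The Single-Step Program}\label{sec:program}

This section explains where the constants come from. It is not needed for the proofs.

Fix a potential and a value of $b/h$. Then \eqref{eq:line} is a linear feasibility program in the two variables $v$ and $w$, with one constraint for each position $\xi$ of \OPT. It plays the role of the single-phase program of~\cite{BBM}, and its tight constraints dictate the algorithm.

For $b=h=1$, the constraints at $\xi=1$ and $\xi=-1$ do not involve $w$. They read
\[
1+v\le\beta v\qquad\text{and}\qquad1+v+\beta v\le2c .
\]
Together they force $\beta\ge c/(c-1)$, with $v=c-1$ in the case of equality. This explains $\beta$ and $\alpha$. For far requests, positions of \OPT{} inside the ball limit the rates from above, which is \eqref{eq:p2}. The position of \OPT{} at the request limits them from below, which is \eqref{eq:p3}. We chose $c$, $\mu$ and $\lambda$ by hand to satisfy both conditions, and do not claim that they are optimal.

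For $D=1$, the only loss is in Lemma~\ref{lem:geo}. If the lemma held with $1/2$ in place of $4/9$, the same proof with the potential $2h+\frac52(s-h)^+$ would give the optimal ratio $5/2$. That version fails in the plane. For $x=(0,0)$, $r=(3,0)$, $h=1$, $v=2$ and $z=(0,1)$, it would claim that $2+\sqrt5\le1+\sqrt{10}$, which is false.

\section{Conclusions}

Letting the speed of the page depend on the spread of recent requests improves the dimension-free bounds for Euclidean page migration for every page size. It remains open whether the ratio $2+1/(2D)$ of the line is attainable in all Euclidean spaces, even for $D=1$. Our potentials treat all directions around the page alike. The example in Section~\ref{sec:program} suggests that closing the gap will require remembering the directions of past requests as well.

\begin{thebibliography}{99}\small
\bibitem{Ban} N.~Bansal, A.~Gupta, R.~Krishnaswamy, K.~Pruhs, K.~Schewior, C.~Stein. A 2-competitive algorithm for online convex optimization with switching costs. \emph{APPROX}, 2015.
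\bibitem{BCI} Y.~Bartal, M.~Charikar, P.~Indyk. On page migration and other relaxed task systems. \emph{Theoretical Computer Science} 268(1), 2001.
\bibitem{BLR} W.~Bein, L.~L.~Larmore, R.~Reischuk. Knowledge state algorithms: Randomization with limited information. arXiv:cs/0701142, 2007.
\bibitem{BBM} M.~Bienkowski, J.~Byrka, M.~Mucha. Dynamic beats fixed: On phase-based algorithms for file migration. \emph{ICALP}, 2017. arXiv:1609.00831.
\bibitem{BS} D.~L.~Black, D.~D.~Sleator. Competitive algorithms for replication and migration problems. Technical Report CMU-CS-89-201, 1989.
\bibitem{BLS} A.~Borodin, N.~Linial, M.~E.~Saks. An optimal on-line algorithm for metrical task system. \emph{Journal of the ACM} 39(4), 1992.
\bibitem{BH} M.~R.~Bridson, A.~Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.
\bibitem{CLRW} M.~Chrobak, L.~L.~Larmore, N.~Reingold, J.~Westbrook. Page migration algorithms using work functions. \emph{Journal of Algorithms} 24(1), 1997.
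\bibitem{FM} B.~Feldkord, F.~Meyer auf der Heide. The mobile server problem. \emph{SPAA}, 2017. arXiv:1904.05220.
\bibitem{Hub} P.~J.~Huber. Robust estimation of a location parameter. \emph{Annals of Mathematical Statistics} 35(1), 1964.
\bibitem{IMMR} P.~Indyk, F.~Mallmann-Trenn, S.~Mitrovi\'c, R.~Rubinfeld. Online page migration with ML advice. arXiv:2006.05028, 2020.
\bibitem{KM} A.~Khorramian, A.~Matsubayashi. Uniform page migration problem in Euclidean space. \emph{Algorithms} 9(3):57, 2016.
\bibitem{Sel} M.~Sellke. Chasing convex bodies optimally. \emph{SODA}, 2020.
\bibitem{Wes} J.~Westbrook. Randomized algorithms for multiprocessor page migration. \emph{SIAM Journal on Computing} 23(5), 1994.
\end{thebibliography}

\end{document}
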